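\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\renewcommand{\phi}{\varphi}

\title[Skolem functions in o-minimal traces]{A short proof that o-minimal traces have no definable Skolem functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eleftheriou, Hasson and Keren showed that a structure elementarily equivalent to an ordered group reduct of an o-minimal trace has no definable Skolem functions, unless it is o-minimal. We give a short proof which uses only cell decomposition and dimension in o-minimal structures. The group operation turns out to be unnecessary.
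\end{abstract}

\maketitle

\section{Introduction}

In an o-minimal expansion of an ordered group with a named positive element, one can definably pick a point from each non-empty member of a definable family of sets. The construction uses the endpoints of intervals. In a \emph{weakly o-minimal} structure, definable subsets of the line are only required to be finite unions of convex sets, and endpoints may be missing. This note concerns the following source of such structures, named in \cite{EHK}.

\begin{definition}\label{trace}
Let $\CM_0\prec\CN$ be o-minimal structures, densely ordered without endpoints, with universes $M\subsetneq N$. Suppose that $M$ meets every non-empty open interval of $N$. The expansion $\CM$ of $\CM_0$ by all the sets $X\cap M^n$, where $X\subseteq N^n$ is definable in $\CN$ with parameters, is called an \emph{o-minimal trace}.
\end{definition}

In \cite{EHK} the structure $\CN$ is also assumed to expand an ordered group. We do not assume this. An \emph{ordered reduct} of $\CM$ is a structure with the same universe and order, all of whose definable sets are definable in $\CM$. We allow parameters in Skolem functions, which only strengthens the following statement.

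\begin{introtheorem}\label{main}
Let $\CM'$ be elementarily equivalent to an ordered reduct of an o-minimal trace. If $\CM'$ is not o-minimal, then it has no definable Skolem functions.
\end{introtheorem}

For ordered group reducts this is the main theorem of Eleftheriou, Hasson and Keren \cite[Theorem 1]{EHK}, in the precise form given in their Corollary 2.12. The exception for o-minimal structures is needed, by the construction recalled above \cite[Chapter 6, (1.2)]{Tame}. A trace itself is never o-minimal, since for $c\in N\setminus M$ the set $M\cap(-\infty,c)$ has no supremum in $M$.

The proof in \cite{EHK} shows that traces have no \emph{external limits}. It relies on the quantifier elimination of Baisalov and Poizat \cite{BP}, and on a lemma of Hasson and Onshuus about definable functions preserving an elementary substructure (see \cite[Fact 2.6]{EHK}). The group then enters through the notion of a non-valuational cut. Independently, Laskowski and Shaw \cite[Theorem 3.5]{LS} treated the expansion of an o-minimal group by a single non-valuational cut. Their proof relies on van den Dries' description of definable functions in dense pairs \cite[Theorem 3]{Dense}.

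We use none of these results. In their place we use one observation: the parameters from $N$ may be taken generic over $M$, and then a formula which holds at a point of $M^n$ still holds there when the parameters are moved slightly. This eliminates quantifiers in the trace. It also shows that the graph of a unary function definable in the trace lies on a curve defined over $M$. The frontier of such a curve consists of points of $M^2$, and the theorem follows.

Several ingredients have antecedents. The statement of Lemma \ref{qe} is known \cite{BP}, \cite[Theorem 2]{Dense}. The device of asking a formula to hold on a neighbourhood of the external parameter goes back, for a single cut, to Macpherson, Marker and Steinhorn \cite[Section 2]{MMS}. Lemma \ref{thin} is a weak substitute for the results on definable functions mentioned above. The idea of testing Skolem functions on the formula $x<y\wedge y\in C$ is taken from \cite{LS}.

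\section{No definable Skolem functions}

Fix $\CM_0$, $\CN$ and $\CM$ as in Definition \ref{trace}. Definability is with parameters. A subset of $N^n$ is \emph{defined over $M$} if it is definable in $\CN$ with parameters from $M$; a \emph{formula over $M$} is a formula of $\CN$ with such parameters. A \emph{box} is a product of non-empty bounded open intervals, and the one-point space $N^0$ counts as a box. For $S\subseteq N^{n+k}$ and $a\in N^n$ we write $S_a=\{t\in N^k:(a,t)\in S\}$.

Everything we need about o-minimality is collected below. The four items are, in order, consequences of (2.11) and (3.6) in Chapter 3, and of (1.5) and (1.8) in Chapter 4, of \cite{Tame}.

\begin{fact}\label{omin}
\leavevmode
\begin{enumerate}
\item A set defined over $M$ is a finite union of cells defined over $M$. Such a cell is either open, or one of its coordinates is a function, defined over $M$, of the preceding ones.
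\item If $S\subseteq N^{n+1}$ is definable in $\CN$, there is $m$ such that every $S_a\subseteq N$ is a union of at most $m$ points and open intervals.
\item If $S\subseteq N^{n+k}$ is definable in $\CN$ and has empty interior, then so does $\{a\in N^n: S_a\text{ has non-empty interior}\}$.
\item If $Y\subseteq N^2$ is definable in $\CN$ and has empty interior, then its frontier $\cl(Y)\setminus Y$ is finite.
\end{enumerate}
\end{fact}

\subsection{Generic parameters}

Call $b\in N^k$ \emph{generic} if every subset of $N^k$ which is defined over $M$ and contains $b$ contains a box around $b$.

Every set definable in $\CN$ is given by a formula $\phi(x,b)$, with $\phi(x,t)$ over $M$ and $b$ generic. Indeed, among the tuples $b$ such that the set is definable over $M\cup\{b_1,\dots,b_k\}$, take a shortest one. No coordinate of $b$ is definable over $M$ and the others, since it could then be dropped. So every cell defined over $M$ which contains $b$ is open, and $b$ is generic by Fact \ref{omin}(1).

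\begin{lemma}\label{qe}
Every set $X\subseteq M^n$ definable in $\CM$ is the intersection with $M^n$ of a set definable in $\CN$.
\end{lemma}

\begin{proof}
Sets of this form include those given by atomic formulas and are closed under Boolean operations, so we need only consider projections. Let $X=\{(a,d)\in M^n\times M:\CN\models\phi(a,d,b)\}$, with $\phi$ over $M$ and $b$ generic. We claim that for $a\in M^n$,
\[
(\exists d\in M)\ (a,d)\in X
\iff
\CN\models \exists y\ (\exists\text{ box }B\ni b)\ (\forall t\in B)\ \phi(a,y,t).
\]
This suffices, as a box is specified by its endpoints and so the right side is a first-order condition on $a$ in $\CN$.

If $(a,d)\in X$, then $\phi(a,d,t)$ is a formula over $M$ satisfied by $b$, so it holds on a box around $b$. Conversely, assume the right side. By density we may shrink $B$ to a box around $b$ with endpoints in $M$. Now $(\forall t\in B)\,\phi(a,y,t)$ is a formula over $M$ with a solution in $N$. As $\CM_0\prec\CN$, it has a solution $d\in M$. Taking $t=b$ gives $(a,d)\in X$.
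\end{proof}

\begin{lemma}\label{thin}
Let $X\subseteq M^n$ be definable in $\CM$, with empty interior in $M^n$. Then $X$ is contained in a set $Y\subseteq N^n$ which is defined over $M$ and has empty interior.
\end{lemma}

\begin{proof}
By Lemma \ref{qe}, $X=\phi(N^n,b)\cap M^n$ with $\phi$ over $M$ and $b\in N^k$ generic. By density, $\phi(N^n,b)$ has empty interior. Put
\begin{align*}
S&=\{(x,t)\in N^{n+k}:\CN\models\phi(x,t)\text{ and }\phi(N^n,t)\text{ has empty interior}\},\\
Y&=\{x\in N^n: S_x\text{ has non-empty interior}\}.
\end{align*}
Both sets are defined over $M$. By its definition $S$ contains no box, so $Y$ has empty interior by Fact \ref{omin}(3). If $a\in X$, then $S_a$ is defined over $M$ and contains $b$. Hence it contains a box, and $a\in Y$.
\end{proof}

\subsection{Skolem functions produce suprema}

\begin{proposition}\label{sup}
Let $C\subseteq M$ be non-empty, bounded above and definable in $\CM$. Suppose that some $f:C\to C$, definable in $\CM$, satisfies $f(a)>a$ for all $a\in C$. Then $C$ has a supremum in $M$.
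\end{proposition}

\begin{proof}
By Lemma \ref{qe}, $C$ is the intersection with $M$ of a finite union of points and intervals of $N$. By density it therefore has a supremum $c$ in $N$. We show that $c\in M$.

By Lemma \ref{thin}, the graph of $f$ lies in a set $Y\subseteq N^2$ which is defined over $M$ and has empty interior. Intersecting $Y$ with $\{(x,y):x<y\}$, we may assume that $(c,c)\notin Y$. On the other hand $(c,c)\in\cl(Y)$, because $a<f(a)\le c$ for all $a\in C$, and $a$ can be taken arbitrarily close to $c$. So $(c,c)$ is in the frontier of $Y$. This frontier is defined over $M$ and is finite by Fact \ref{omin}(4). Since $\CM_0\prec\CN$, it is contained in $M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\CM'\equiv\CR$, where $\CR$ is an ordered reduct of $\CM$. For formulas $\theta(x,z)$ and $\chi(x,y,z)$ in the language of $\CR$, with $x,y$ single variables, the following hold in $\CR$.
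\begin{enumerate}
\item[(a)] For some $m$ depending only on $\theta$, every set defined by an instance $\theta(x,e)$ is a union of at most $m$ convex sets. This follows from Lemma \ref{qe} and Fact \ref{omin}(2).
\item[(b)] For all $e$, if $\theta(x,e)$ defines a non-empty set $C$ which is bounded above, and $\chi(x,y,e)$ defines a function $f:C\to C$ with $f(x)>x$ throughout, then $C$ has a supremum. This is Proposition \ref{sup}.
\end{enumerate}
Once $\theta$, $\chi$ and $m$ are fixed, each statement is a first-order sentence. So both hold in $\CM'$.

Assume that $\CM'$ has definable Skolem functions, and let $C\subseteq M'$ be definable, non-empty and bounded above. If $C$ has no maximum, a Skolem function for $x<y\wedge y\in C$ restricts to a function as in (b). So in any case $C$ has a supremum. Applying this to sets of lower bounds, we see that non-empty definable sets which are bounded below have infima. Thus every non-empty definable convex subset of $M'$ is a point or an interval. By (a), a definable subset of $M'$ has finitely many convex components, and these are definable. Hence $\CM'$ is o-minimal.
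\end{proof}

We close with two comments, neither of which is needed above.

\begin{remark}
The same argument recovers the absence of external limits in traces \cite[Proposition 2]{EHK}. Let $a<a'$ be in $M$, let $f:(a,a')\to M$ be definable in $\CM$, and suppose that $f(x)$ tends to a definable cut of $M$ as $x\to a^+$. By Lemma \ref{qe} this cut is realized by some $c\in N$. If $Y$ is given by Lemma \ref{thin} for the graph of $f$, then $(a,c)$ is in the frontier of $Y\cap\{(x,y):x>a\}$, so $c\in M$.
\end{remark}

\begin{remark}
Density cannot be omitted: the expansion of an o-minimal group by a valuational cut has definable Skolem functions \cite[Theorem 1.3]{LS}. Also, there are weakly o-minimal non-valuational structures which are not elementarily equivalent to any ordered group reduct of an o-minimal trace \cite{BHP}. The conjecture of \cite{EHK}, that the theorem holds for all weakly o-minimal non-valuational expansions of ordered groups, is therefore a stronger statement, and we do not address it.
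\end{remark}

\end{document}
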